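\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\halfliminf}{\operatorname{lim\,inf_*}}
\newcommand{\halflimsup}{\operatorname{lim\,sup^*}}

\begin{document}
\title[Sharp rates in the Hele-Shaw limit]{Sharp rates in the Hele-Shaw limit of the porous medium equation with general initial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in the stiff pressure limit $m\to\infty$ of the tumor growth model of Perthame, Quir\'os and V\'azquez. Kim and Po\v{z}\'ar proved locally uniform convergence for well-prepared data with a smooth initial tumor zone. We remove both restrictions and show that the graphs of the pressure converge uniformly at the rate $\log m/m$. In space-time $L^1$ the pressure converges at the rate $1/m$, with no regularity assumption on the initial density. The same rate holds for the density under a mild regularity assumption, such as bounded variation. These rates are optimal.
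\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $m\to\infty$ of the equation
\begin{equation}\label{pme}
\partial_t\rho_m-\nabla\cdot(\rho_m\nabla p_m)=\rho_mG(p_m)\quad\text{in }\R^d\times(0,\infty),\qquad \rho_m(\cdot,0)=\rho_{0,m},
\end{equation}
where $d\ge1$, $m\ge2$ and
\[
p_m=P_m(\rho_m):=\frac m{m-1}\rho_m^{m-1}.
\]
The growth rate $G\in C^1([0,\infty))$ satisfies $G'<0$ and vanishes at some $p_M>0$. Perthame, Quir\'os and V\'azquez \cite{PQV} studied \eqref{pme} as a model for a population of tumor cells whose division is inhibited by pressure. They showed by compactness that $(\rho_m,p_m)$ converges in $L^1$ to a solution of
\begin{equation}\label{HS}\tag{HS}
\partial_t\rho=\Delta p+\rho G(p),\qquad 0\le\rho\le1,\qquad p(1-\rho)=0,\qquad \rho(\cdot,0)=\rho_0 .
\end{equation}
Outside the tumor zone $\{p>0\}$ the limit density is $\rho^E:=e^{G(0)t}\rho_0$, and the boundary of this zone moves with normal velocity $|\nabla p|/(1-\rho^E)$ \cite{KP,MPQ}. The pressure can jump in time when components of $\{p>0\}$ merge or nucleate.

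The main theorem of Kim and Po\v{z}\'ar \cite{KP} states that $p_m\to p$ locally uniformly where $p$ is continuous, and that $\rho_m\to\rho$ locally uniformly away from $\partial\{p>0\}$. They take $\rho_0=\chi_{\Omega_0}+\rho_0^E\chi_{\Omega_0^c}$, with $\Omega_0$ bounded and $C^{1,1}$, and with $\rho_0^E<1$ continuous and vanishing at infinity. They also require the well-prepared data
\begin{equation}\label{prepared}
\rho_{0,m}=\max\big(P_m^{-1}(p_0),\rho^E_{0,m}\big),
\end{equation}
where $-\Delta p_0=G(p_0)$ in $\Omega_0$, $p_0=0$ elsewhere, and $\rho_{0,m}^E$ is a regularization of $\rho_0^E$. Their theorem gives no rate, and they leave open whether it holds for other approximations of $\rho_0$. We answer this question and find the optimal rates.

\subsection*{Initial data and main results}
We fix $M\ge\max(2,p_M)$ and assume only that $\rho_0$ is measurable and
\begin{equation}\label{data}
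0\le\rho_0\le1,\qquad 0\le\rho_{0,m}\in L^1(\R^d),\qquad P_m(\rho_{0,m})\le M .
\end{equation}
In particular $\rho_{0,m}=\rho_0$ is allowed whenever $\rho_0$ is integrable. Let $(\rho,p)$ be the solution of \eqref{HS} (see Section~\ref{se:solutions}). We take $p$ to be lower semicontinuous, and we denote its upper semicontinuous envelope by $p^*$. We write $Q_T=\R^d\times(0,T)$, and $\halfliminf$, $\halflimsup$ for the half-relaxed limits as $m\to\infty$.

\begin{theorem}[Uniform convergence]\label{main}
Assume \eqref{data}.
\begin{itemize}
\item[(a)] For $T>0$ there are $C,\delta_0>0$, depending only on $d,G,M,T$, with the following property. If
\begin{equation}\label{delta}
\frac{\log m}m\le\delta\le\delta_0\qquad\text{and}\qquad \int_{\R^d}\big(|\rho_{0,m}-\rho_0|-\delta\big)_+dx\le\delta^{2d},
\end{equation}
then for all $x\in\R^d$ and $C\delta\le t\le T$,
\begin{equation}\label{levy}
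p(x,t-C\delta)-C\delta\le p_m(x,t)\le p(x,t+C\delta)+C\delta .
\end{equation}
\item[(b)] If $\rho_{0,m}\to\rho_0$ in $L^1_{\rm loc}$, then $\halfliminf p_m=p$ and $\halflimsup p_m=p^*$ for $t>0$. Thus $p_m\to p$ uniformly on compact sets of continuity points of $p$ in $\{t>0\}$, and $\rho_m=1+O(1/m)$ locally uniformly in $\{p>0\}$.
\item[(c)] Suppose in addition that, in an open set $U$, $\rho_0$ is continuous and $\rho_{0,m}\to\rho_0$ locally uniformly. Then $\rho_m\to\rho^E$ locally uniformly in $(U\times[0,\infty))\setminus\overline{\{p>0\}}$.
\item[(d)] If $\rho_0$ is continuous at almost every point, then $\partial\{p>0\}$ is a Lebesgue null set in space-time.
\end{itemize}
\end{theorem}

The shift in time in \eqref{levy} is needed because $p$ can jump. For $\rho_{0,m}=\rho_0$ one can take $\delta=\log m/m$. The convergence in (c) is quantified in \eqref{exterior} below.

\begin{remark}
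In the setting of \cite{KP}, part (b) identifies $p$ with their viscosity solution. Parts (b) and (c), with $U=\R^d\setminus\overline{\Omega_0}$, contain their convergence statements, and (d) removes their Lipschitz assumption on $\rho_0^E$. The data \eqref{prepared} satisfy the integral condition in \eqref{delta} with $\delta=C\log m/m+\norm{\rho^E_{0,m}-\rho^E_0}_\infty$, because $p_0\ge c\operatorname{dist}(\cdot,\Omega_0^c)$ by Hopf's lemma. We do not revisit their perimeter estimate.
\end{remark}

For $\rho_0\in L^1$ let $\omega(r):=\sup_{|y|\le r}\norm{\rho_0(\cdot+y)-\rho_0}_{L^1}$.

\begin{theorem}[Rates in $L^1$]\label{main2}
Assume \eqref{data}, $\rho_0\in L^1$ and $\e_m:=\norm{\rho_{0,m}-\rho_0}_{L^1}\le1$. With $C$ depending only on $d,G,M,T$ and $\norm{\rho_0}_{L^1}$, the following hold.
\begin{itemize}
\item[(a)] $\norm{p_m-p}_{L^1(Q_T)}\le C(1/m+\e_m)$.
\item[(b)] For every $0<r\le1$,
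\[
\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{L^1}\le C\Big(\frac{\log(m/r)}m+\omega(r)+\e_m\Big).
\]
\item[(c)] Suppose that $\omega(r)\le C_0r^\alpha$ for some $\alpha\in(0,1]$, as is the case if $\rho_0\in BV$. Then, with $C$ depending also on $C_0$ and $\alpha$,
\begin{align*}
\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{L^1}&\le C\Big(\frac{\log m}m+\e_m\Big),\\
\norm{\rho_m-\rho}_{L^1(Q_T)}&\le C\Big(\frac1m+\e_m\Big).
\end{align*}
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{main3}\
\begin{itemize}
\item[(a)] Assume \eqref{data}, $\rho_0\in L^1$, $\rho_{0,m}\to\rho_0$ in $L^1_{\rm loc}$, and $p\not\equiv0$ in $Q_T$. Then
\[
\liminf_{m\to\infty}m\norm{p_m-p}_{L^1(Q_T)}>0,\qquad \liminf_{m\to\infty}m\norm{\rho_m-\rho}_{L^1(Q_T)}>0 .
\]
\item[(b)] There is $\rho_0\in C_c^\infty$ such that, for $\rho_{0,m}=\rho_0$ and large $m$, \eqref{levy} fails if $\delta=o(\log m/m)$.
\item[(c)] There is a family of data $\rho_0$, with a common compact support and a common Lipschitz constant, such that for each large $m$ one of them satisfies, with $\rho_{0,m}=\rho_0$,
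\[
\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{L^1}\ge c\,\frac{\log m}m .
\]
\end{itemize}
\end{theorem}

In particular, when $\rho_{0,m}=\rho_0\in L^1$, the $L^1$ error in the pressure is exactly of order $1/m$ for every datum that produces a nonzero limit pressure.

The proofs use the Baiocchi transform $\int_0^te^{-G(0)s}p\,ds$, which Mellet, Perthame and Quir\'os \cite{MPQ} applied to \eqref{HS}. The relation between the limit $m\to\infty$ and obstacle problems goes back to \cite{EHKO,CF}. When $G$ is nonlinear, the transformed equation has a memory term that obstructs a direct comparison argument. For Theorem~\ref{main} we control this term by a continuity argument. For Theorem~\ref{main2} we freeze it along the solution of \eqref{pme}. The key step is then Lemma~\ref{le:key}, a pointwise comparison with an obstacle problem whose error, $C\rho_m^{m/2}/m$, vanishes with the pressure. This is what removes the logarithm.

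\subsection*{Formal derivation of the rates}
In the tumor zone $\rho_m=P_m^{-1}(p_m)\approx1+m^{-1}\log p$, which suggests the rate $1/m$. Now suppose that $\rho^E$ reaches $1$ on a whole ball at a time $t_*$. Just before that time, $p=0$ in the ball while $p_m\approx e^{mG(0)(t-t_*)}$. This tail has integral $O(1/m)$ in time, but it stays above $m^{-1/2}$ for a time of order $\log m/m$. This explains why the integral and uniform rates differ.

\subsection*{Outline}
Section~\ref{se:solutions} collects the properties of \eqref{HS} and \eqref{pme} that we need. Theorems~\ref{main}, \ref{main2} and \ref{main3} are proved in Sections~\ref{se:uniform}, \ref{se:L1} and \ref{se:optimal}, respectively.

\begin{remark}
The closest quantitative result is due to David, D\k{e}biec and Perthame \cite{DDP}. For a drift and a prescribed growth rate $g(x,t)$, they obtain for the density the rate $m^{-1/2}$ in $\dot H^{-1}$ and, under $BV$ assumptions, $m^{-1/4}$ in $L^s$ for $1\le s\le4/3$. Without growth, the rate $m^{-1/24}$ of \cite{AKY} in the Wasserstein distance was improved to $m^{-1/2}$ in \cite{DMS}; see also \cite{CGS}. The rate $1/m$ is known for stationary states \cite{DMS,PS}. Qualitative results with a drift include uniform convergence \cite{KPW} and convergence of the free boundaries \cite{TZ}. We know of no earlier rate for \eqref{pme}, and of no earlier sharp rate for these evolution problems. We do not treat drifts, so the question in \cite{DMS,PS} about the Wasserstein rate is not settled here.
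\end{remark}

\section{Notion of solutions and comparison principles}\label{se:solutions}

\subsection{Notation}
Set
\[
a:=G(0),\qquad H:=a-G,\qquad \gamma:=m-1 .
\]
The pressures $p_m$ and $p$ do not exceed $M$. We may therefore modify $G$ on $(M,\infty)$ so that
\[
0<\ell\le H'\le L\quad\text{on }[0,\infty).
\]
Constants $c,C>0$ have the dependence stated in the theorem being proved, and times range over a bounded interval such as $[0,T+2]$. We always assume that $m$ is large. This is no restriction, since $\delta_0$ is at our disposal and the left-hand sides in Theorem~\ref{main2} are bounded. We write $\norm\cdot_s$ for the norm of $L^s(\R^d)$.

We use Kato's inequality and two standard forms of the maximum principle. The second is the nondegeneracy lemma for the obstacle problem \cite{C}. Inequalities for Laplacians are meant in the sense of distributions.
\begin{itemize}
\item[(E1)] If $y$ is bounded on $\R^d$, $y_+$ is continuous, and $\Delta y\ge cy$ in $\{y>0\}$ with $c>0$, then $y\le0$.
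\item[(E2)] If $y\in C(\overline{B_{2r}})$, $\Delta y\ge c_0>0$ in $\{y>0\}$, and $y<c_0r^2/(2d)$, then $y\le0$ in $B_r$.
\end{itemize}

\subsection{Solutions of the limit problem}

\begin{definition}
A \emph{solution} of \eqref{HS} is a pair of functions $\rho\in C([0,\infty);L^1_{\rm loc})$ and $0\le p\le p_M$, both nondecreasing in time, that satisfies \eqref{HS} in the sense of distributions.
\end{definition}

For a solution, $W(t):=\int_0^tp\,ds$ satisfies $0\le W\le p_Mt$ and $|\Delta W(t)|\le1+at$. Hence $W$ is Lipschitz on $Q_T$, with a constant independent of $\rho_0$. It is also convex in $t$. We fix the representative $p:=\partial_t^-W$, and set $p=0$ for $t\le0$. As a supremum of continuous difference quotients, $p$ is lower semicontinuous. Likewise $\partial_t^+W$ is upper semicontinuous, and so it equals $p^*$. Let
\[
w(t):=\int_0^te^{-as}p(s)\,ds,\qquad \Omega(t):=\{p(t)>0\}=\{w(t)>0\}.
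\]
Since $\rho G(p)=a\rho-H(p)$, we have
\begin{equation}\label{w}
\Delta w(t)=e^{-at}\rho(t)-\rho_0+\int_0^te^{-as}H(p)\,ds .
\end{equation}
The next lemma is essentially contained in \cite{MPQ}.

\begin{lemma}\label{le:basic}
For every $t>0$ we have $\rho(t)=1$ a.e.\ in $\Omega(t)$, and $\rho(t)=\rho^E(t)$ a.e.\ outside $\Omega(t)$. Moreover $\Delta p(t)+G(p(t))\ge0$ in $\R^d$. In $\Omega(t)$ the function $p(t)$ is $C^2$ and equality holds.
\end{lemma}

\begin{proof}
The first claim follows from $p(1-\rho)=0$ and monotonicity. The second follows from \eqref{w}, because $\Delta w(t)=0$ a.e.\ on $\{w(t)=0\}$. The quotients $p_s=(W(t)-W(t-s))/s$ increase to $p(t)$ as $s\downarrow0$. They satisfy $\Delta p_s\ge-\frac1s\int_{t-s}^tG(p)$, with equality in $\Omega(t-s)$. The open sets $\Omega(t-s)$ exhaust $\Omega(t)$, so interior elliptic estimates give the remaining claims.
\end{proof}

\subsection{Well-posedness of \eqref{HS}}
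Let $\phi(x)=\exp(-\eta\sqrt{1+|x|^2})$ with $0\le\eta\le\sqrt{\ell/2}$, so that $\Delta\phi\le\frac\ell2\phi$.

\begin{lemma}\label{le:kato}
Let $\beta,\kappa>0$. For $i=1,2$ let $N_i\le\kappa$, $\pi_i\ge0$ and $F_i$ be bounded functions with
\[
N_i-\beta\Delta\pi_i+\beta H(\pi_i)=F_i,\qquad \pi_i(\kappa-N_i)=0 .
\]
Then $\int\big(|N_1-N_2|+\frac{\beta\ell}2|\pi_1-\pi_2|\big)\phi\le\int|F_1-F_2|\phi$.
\end{lemma}

\begin{proof}
Denote the differences by $N,\pi,F$. Where $\pi\ne0$ we have $N\operatorname{sign}\pi=|N|$. Almost everywhere on $\{\pi=0\}$ we have $\Delta\pi=0$, and so $N=F$. Kato's inequality gives $|N|-\beta\Delta|\pi|+\beta\ell|\pi|\le|F|$. For $\eta>0$ we test this with $\phi$. The case $\eta=0$ follows by monotone convergence.
\end{proof}

Given a time step $\sigma>0$, put
\[
t_k=k\sigma,\quad I_k=(t_{k-1},t_k],\quad \beta_k=\int_{I_k}e^{-as}ds,\quad [f]_k=\frac1{\beta_k}\int_{I_k}e^{-as}f(s)\,ds .
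\]
For a solution of \eqref{HS} let $N_k=e^{-at_k}\rho(t_k)$. By Lemma~\ref{le:basic}, $[p]_k(e^{-at_k}-N_k)=0$. By \eqref{w} and the monotonicity of $p$,
\begin{equation}\label{euler}
N_k-\beta_k\Delta[p]_k+\beta_kH([p]_k)=N_{k-1}+e_k,\qquad \sum_{k=1}^J|e_k|\le L\sigma p(t_J).
\end{equation}

\begin{proposition}\label{pr:wp}
For every measurable $0\le\rho_0\le1$ there is a unique solution of \eqref{HS}. Any two solutions satisfy
\begin{equation}\label{stability}
e^{-at}\int|\rho-\hat\rho|(t)\,\phi+\frac\ell2\int_0^t\!\!\int e^{-as}|p-\hat p|\,\phi\le\int|\rho_0-\hat\rho_0|\,\phi .
\end{equation}
\end{proposition}

\begin{proof}
For $\eta>0$, apply Lemma~\ref{le:kato} to \eqref{euler} with $\sigma=t/J$, sum over $k\le J$, and let $J\to\infty$. This gives \eqref{stability}, and the case $\eta=0$ follows as before. For $\rho_0\in C_c^\infty$, a solution in our sense is provided by \cite[Theorem~2.1]{PQV}. For general $\rho_0$ we approximate almost everywhere and use \eqref{stability} with $\eta>0$.
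\end{proof}

If $\rho_0\in L^1$, then \eqref{stability} with $\hat\rho=0$, together with monotonicity, gives
\[
\norm{\rho(t)}_1+\norm{p(t)}_1\le C,\qquad \norm{\rho(t)-\rho(s)}_1\le C|t-s| .
\]

\subsection{Comparison for the porous medium equation}
We use the following standard facts about \eqref{pme}; see \cite{V,PQV}. There is a unique bounded weak solution in $C([0,\infty);L^1)$. It is continuous for $t>0$, and classical where it is positive. Weak subsolutions and supersolutions obey the comparison principle. Finally, two solutions satisfy
\begin{equation}\label{contraction}
\norm{\rho_m(t)-\hat\rho_m(t)}_1\le e^{at}\norm{\rho_m(0)-\hat\rho_m(0)}_1 .
\end{equation}

We call a pressure a subsolution or supersolution if its density is one. The function $v\mapsto(P_m^{-1}(v))^m$ is convex, with derivative $P_m^{-1}(v)$. Hence a bounded $v(x)\ge0$ with $\Delta v+G(v)\ge0$ is a stationary subsolution.

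The next lemma is a variant of the scaling argument of B\'enilan and Crandall \cite{BC}. Let $b:=\ell p_M$, and for $\theta_0>0$ let
\begin{equation}\label{theta}
\tau(t)=\frac1{b\gamma}\log\big(1-\theta_0+\theta_0e^{b\gamma t}\big),\qquad
\theta(t)=\tau'(t)=\frac{\theta_0e^{b\gamma t}}{1-\theta_0+\theta_0e^{b\gamma t}} .
\end{equation}

\begin{lemma}\label{le:time}
Let $0\le q\le p_M$. If the pressure $q$ is a subsolution of \eqref{pme} and $\theta_0\le1$, then so is $\theta(t)q(x,\tau(t))$. The same holds for supersolutions if $\theta_0\ge1$.
\end{lemma}

\begin{proof}
We have $\theta'=b\gamma\theta(1-\theta)$. In the first case the density $\nu=\theta^{1/\gamma}P_m^{-1}(q(\tau))$ therefore satisfies
\[
\partial_t\nu-\Delta\nu^m\le\nu\big(b(1-\theta)+\theta G(q)\big),
\]
and in the second case the inequality is reversed. For $\theta\neq1$,
\[
\frac{G(\theta q)-\theta G(q)}{1-\theta}=\frac{G(\theta q)-G(q)}{1-\theta}+G(q)\ge\ell q+\ell(p_M-q)=b .
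\]
This gives both claims.
\end{proof}

It is convenient to decrease the data slightly. Take $\theta_0=M/\min(1,p_M)$ and let $n$ be the solution of \eqref{pme} with initial data $n_0:=\theta_0^{-1/\gamma}\rho_{0,m}$. Then $n_0\le1$ and $|n_0-\rho_{0,m}|\le\frac Cm\rho_{0,m}$. For the rest of the paper we set
\[
q:=P_m(n),\qquad u:=n^m,\qquad h:=nH(q),\qquad w_m(t):=\int_0^te^{-as}u(s)\,ds .
\]
By comparison and Lemma~\ref{le:time}, we have $q\le p_M$ and
\begin{equation}\label{reduction}
q(t)\le p_m(t)\le\theta(t)q(\tau(t)),\qquad 1\le\theta(t)\le1+Ce^{-b\gamma t},\quad t\le\tau(t)\le t+\tfrac Cm .
\end{equation}
The equation reads $\partial_tn=\Delta u+an-h$, so
\begin{equation}\label{wm}
\Delta w_m(t)=e^{-at}n(t)-n_0+\int_0^te^{-as}h\,ds .
\end{equation}
From $q\le p_M$, and from $s^k(1-s)\le1/k$ for $s\in[0,1]$, we get
\begin{equation}\label{algebra}
\begin{gathered}
n\le1+\frac Cm,\qquad 1-n\le\frac1\gamma\log\frac2q,\qquad u^{1/4}+q^{1/4}\le Cn,\\
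\sqrt u\,|1-n|+|u-q|+|h-H(u)|\le\frac Cm\,n .
\end{gathered}
\end{equation}
The first statement of the next lemma is, up to the constant $b$, the monotonicity estimate of \cite{PQV}.

\begin{lemma}\label{le:mono}
Let $\zeta(t)=(1-e^{-b\gamma t})^{1/\gamma}$. Then $\zeta n$ and $tq$ are nondecreasing in $t$, and
\begin{align}
w_m(t)&\le Ct\sqrt{q(t)},\label{M1}\\
s\,u(t)&\le Cw_m(t+s)\qquad\text{for }0<s\le t.\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Given $0<s<t$, choose the parameter in \eqref{theta} in $(0,1)$ so that $\tau(t)=s$. Then $\theta(t)=(\zeta(s)/\zeta(t))^\gamma$, and Lemma~\ref{le:time} gives $\theta(t)q(s)\le q(t)$. Thus $\zeta^\gamma q$ is nondecreasing. So is $tq$, because $t/\zeta^\gamma$ is increasing.

It follows that $u(s)\le C\sqrt{q(s)}\le C\sqrt{tq(t)/s}$ for $s\le t$, which gives \eqref{M1}. It also follows that $u\ge u(t)/4$ on $[t,2t]$, which gives \eqref{M2}.
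\end{proof}

\section{Uniform convergence}\label{se:uniform}

We compare $w_m$ with the Baiocchi transform of a rescaled solution of \eqref{HS}, whose maximal density is $e^\e$ instead of $1$. An affine change of time is used in a similar way in the uniqueness proof of \cite{KP}. For $|\e|\le1$ let
\[
p^\e(x,t)=p\big(x,e^{-\e}(t-\e/a)\big),\qquad w^\e(t)=\int_{-\infty}^te^{-as}p^\e(s)\,ds .
\]
Then $p(t-C|\e|)\le p^\e(t)\le p(t+C|\e|)$. For $t\ge\e/a$, the function $\rho^\e(t)=e^\e\rho(e^{-\e}(t-\e/a))$ solves
\[
\partial_t\rho^\e=\Delta p^\e+ae^{-\e}\rho^\e-H(p^\e),
\]
and $e^{-at}\rho^\e=\rho_0$ at $t=\e/a$. Hence
\[
\Delta w^\e(t)=e^{-at}\rho^\e(t)-\rho_0+\int_{\e/a}^te^{-as}\big(H(p^\e)+a(1-e^{-\e})\rho^\e\big)ds .
\]
Setting $\Xi^\e:=e^{\e-at}-\rho_0+\int_{-\infty}^te^{-as}H(p^\e)\,ds$, we obtain for $t\ge0$
\begin{equation}\label{weps}
\Delta w^\e\le\Xi^\e\ \text{ in }\R^d\ \text{ if }\e<0,\qquad
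\Delta w^\e\ge\Xi^\e\ \text{ in }\{w^\e>0\}\ \text{ if }\e>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\psi=(L-\Delta)^{-1}(|\rho_{0,m}-\rho_0|-\delta)_+$. The kernel of $(L-\Delta)^{-1}$ lies in the dual space of $L^d$, and $|\rho_{0,m}-\rho_0|\le C$. So \eqref{delta} gives
\begin{equation}\label{psi}
0\le\psi\le C\delta^2,\qquad |n_0-\rho_0|\le C\delta+(L-\Delta)\psi .
\end{equation}
Since $\delta\ge\log m/m$, \eqref{M1} and \eqref{algebra} show that
\begin{equation}\label{threshold}
q\ge cm^{-4}\quad\text{and}\quad n\ge1-C\delta\qquad\text{wherever } w_m\ge\delta^2 .
\end{equation}
We extend $u$ by zero to $t<0$. Below, $A$ and $B$ are large constants to be chosen, and $\delta_0\le1/A$. Until they are chosen, no other constant depends on them.

\medskip
1. \emph{Upper bound for $w_m$.} Let $\e=-A\delta$ and
\[
E(t)=\sup_x\int_0^t(u-p^\e)_+(x,s)\,ds .
\]
This function is continuous and nondecreasing, and $E(0)=0$. Suppose that $E(t_0)\le B\delta$ for some $t_0\le T+1$. Fix $t\le t_0$ and put $z=w_m(t)-w^\e(t)$. We have
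\[
H(p^\e)-H(u)\le L(p^\e-u)_+=L(p^\e-u)+L(u-p^\e)_+ ,
\]
and therefore
\begin{equation}\label{memory}
\int_{-\infty}^te^{-as}\big(H(u)-H(p^\e)\big)ds\ge Lz-LE(t).
\end{equation}
Together with \eqref{wm}, \eqref{algebra}, \eqref{weps} and \eqref{psi}, this yields
\[
(\Delta-L)(z-\psi)\ge e^{-at}\big(n-e^{-A\delta}\big)-C(B+1)\delta .
\]
Where $z-\psi>\delta^2$, \eqref{threshold} applies. The right-hand side is then nonnegative, provided that $A$ is a large enough multiple of $B+1$. Applying (E1) to $z-\psi-\delta^2$, we obtain
\begin{equation}\label{upperw}
w_m(t)\le w^\e(t)+C\delta^2\qquad\text{for }t\le t_0 .
\end{equation}

\medskip
2. \emph{Upper bound for $u$.} Choose $C_1\ge1$ so that $\zeta'/\zeta\le1/m$ for all times after $C_1\delta$. Let $C_1\delta\le s\le t_0-\delta$. By \eqref{M2} and \eqref{upperw},
\[
u(s)\le C_2\delta\qquad\text{on }\{p^\e(s+\delta)=0\}.
\]
Where $u(s)>0$, Lemma~\ref{le:mono} gives $\partial_tn\ge-C/m$, and so
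\[
\Delta u=\partial_tn-an+h\ge-G(u)-C/m .
\]
Let $y=u(s)-p^\e(s+\delta)-C_3\delta$ with $C_3>C_2$. The closure of $\{y>0\}$ lies in the open set $\{p^\e(s+\delta)>0\}$. By Lemma~\ref{le:basic}, $y_+$ is continuous, and in $\{y>0\}$ we have
\[
\Delta y\ge\ell(y+C_3\delta)-C/m\ge\ell y
\]
if $C_3$ is large. Thus (E1) gives
\begin{equation}\label{upperu}
u(s)\le p^\e(s+\delta)+C_3\delta\qquad\text{for }C_1\delta\le s\le t_0-\delta .
\end{equation}

Since $p^\e$ is nondecreasing, $\int(p^\e(s+\delta)-p^\e(s))\,ds\le p_M\delta$. As $u$ is bounded, it follows that $E(t_0)\le C_4\delta$, with $C_4$ independent of $A$ and $B$. Now take $B=C_4+1$, and then $A$ as in Step~1. By continuity, $E$ never reaches $B\delta$ on $[0,T+1]$. Hence \eqref{upperu} holds with $t_0=T+1$.

\medskip
3. \emph{Lower bound for $w_m$.} We choose $A$ and $B$ anew. Let $\e=A\delta$ and $E(t)=\sup_x\int_0^t(p^\e-u)_+ds$, and suppose that $E(t_0)\le B\delta$. Fix $t\le t_0$ and put $z=w^\e(t)-w_m(t)$. Inequality \eqref{memory} holds with $u$ and $p^\e$ interchanged. So in $\{z>\psi\}\subset\{w^\e(t)>0\}$ we have
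\[
(\Delta-L)(z-\psi)\ge e^{-at}\big(e^{A\delta}-n\big)-C(B+1)\delta\ge0
\]
if $A$ is a large enough multiple of $B+1$. By (E1), $z\le\psi$. Therefore
\begin{equation}\label{lowerw}
w_m(t)\ge w^\e(t)-C\delta^2\ge c\delta\,p^\e(t-\delta)-C\delta^2 .
\end{equation}

\medskip
4. \emph{Lower bound for $u$.} Let $v=(p^\e(t-\delta)-C_5\delta)_+$. If $C_5$ is large, \eqref{lowerw} gives $w_m(t)\ge\delta^2$ on $\{v>0\}$. Thus $q(t)\ge cm^{-4}v$ by \eqref{threshold}.

By Lemma~\ref{le:basic}, Kato's inequality and the monotonicity of $G$, we have $\Delta v+G(v)\ge0$. So $v$ is a stationary subsolution. Lemma~\ref{le:time}, with parameter $cm^{-4}$, gives $q(t+s)\ge\theta(s)v$ for $s\ge0$. Here
\[
1-\theta(s)\le Cm^4e^{-b\gamma s}\le1/m\qquad\text{for }s\ge C\delta .
\]
Consequently
\begin{equation}\label{loweru}
u(s)\ge p^\e(s-C\delta)-C\delta\qquad\text{for }0\le s\le t_0 .
\end{equation}
(For $s\le C\delta$ this is trivial, since $p^\e$ vanishes at negative times.) It follows that $E(t_0)\le C_6\delta$, with $C_6$ independent of $A$ and $B$. As in Step~2, we conclude that \eqref{loweru} holds with $t_0=T+1$.

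Finally, \eqref{levy} follows from \eqref{upperu}, \eqref{loweru}, \eqref{reduction} and $|u-q|\le C/m$.
\end{proof}

The constants above do not depend on the initial density. This gives the result for general data.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $p^{(m)}$ be the pressure of \eqref{HS} with initial density $\min(\rho_{0,m},1)$, and let $W^{(m)}=\int_0^tp^{(m)}ds$. Since $\rho_{0,m}\le1+C/m$, part (a) applies to $p_m$ and $p^{(m)}$ with $\delta=\log m/m$. So the two sequences have the same half-relaxed limits for $t>0$.

By \eqref{stability} with $\eta>0$ and the uniform Lipschitz bound, $W^{(m)}\to W$ locally uniformly. By convexity,
\[
\frac{W^{(m)}(t)-W^{(m)}(t-s)}s\le p^{(m)}(t)\le\frac{W^{(m)}(t+s)-W^{(m)}(t)}s\qquad\text{for }0<s<t.
\]
Letting $m\to\infty$ and then $s\to0$, we get $p\le\halfliminf p_m\le\halflimsup p_m\le p^*$. The outer inequalities are equalities, because the half-relaxed limits are semicontinuous and $p(x,t)=\lim_{s\uparrow t}p^*(x,s)$. On a compact subset of $\{p>0\}$ we get $c\le p_m\le M$ for large $m$, and thus $\rho_m=1+O(1/m)$.
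\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $x_0\in U$ and $(x_0,t_0)\notin\overline{\{p>0\}}$. In this proof constants may depend on this point, and balls are centered at $x_0$ unless stated otherwise. Choose $R,\eta>0$ such that $\overline{B_{5R}}\subset U$ and $p=0$ in $B_{5R}\times[0,t_0+5\eta]$.

\medskip
1. We first show that $\rho_m$ stays away from $1$. By Lemma~\ref{le:basic}, $\rho_0\le e^{-a(t_0+5\eta)}$ in $B_{5R}$. So $n_0\le e^{-a(t_0+4\eta)}$ there for large $m$, and \eqref{wm} gives
\[
\Delta w_m(t)\ge e^{-at}\big(n(t)-e^{-a\eta}\big)\quad\text{in }B_{5R},\qquad 0<t\le t_0+3\eta .
\]
Let $\nu=P_m(e^{-a\eta/2})^{1/2}$, which is exponentially small in $m$. Where $w_m(t)>Ct\nu$, \eqref{M1} gives $n\ge e^{-a\eta/2}$, and hence $\Delta w_m(t)\ge c_0>0$. By part (b), $w_m\to0$ uniformly on $\overline{B_{4R}}\times[0,t_0+3\eta]$. So (E2) gives $w_m(t)\le Ct\nu$ in $B_{2R}$ for large $m$.

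Now \eqref{M2} with $s=\min(t,\eta)$ gives $u\le C\nu$ in $B_{2R}\times(0,t_0+2\eta]$. By \eqref{reduction}, there is $\kappa<1$ such that $\rho_m\le\kappa$ in $B_{2R}\times[0,t_0+\eta]$ for large $m$.

\medskip
2. Let $\Phi\in C^{1,1}(\R)$ equal $s|s|^{m-1}$ for $|s|\le\kappa$ and be affine on either side of this interval. Put $r=\kappa^{m/4}$. In the cylinder above,
\[
\partial_t\rho_m=\Delta\Phi(\rho_m)+a\rho_m-f,\qquad 0\le f\le Cr^4 .
\]
For $x_1\in B_R$ let $S=\norm{\rho_{0,m}-\rho_0(x_1)}_{L^\infty(B_r(x_1))}$ and
\[
\rho^\pm=e^{at}\big[\rho_0(x_1)\pm\big(S+r^{-2}|x-x_1|^2+rt\big)\big].
\]
In $B_r(x_1)$ we have $\partial_t\rho^\pm-a\rho^\pm=\pm e^{at}r$ and $|\Delta\Phi(\rho^\pm)|\le Cm^2r^2$. So for large $m$, $\rho^+$ is a supersolution and $\rho^-$ is a subsolution of this equation. They enclose $\rho_m$ on the parabolic boundary of $B_r(x_1)\times(0,t_0+\eta]$. By comparison,
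\begin{equation}\label{exterior}
|\rho_m-\rho^E|(x_1,t)\le e^{at}\Big(\norm{\rho_{0,m}-\rho_0(x_1)}_{L^\infty(B_r(x_1))}+rt\Big),\qquad r=\kappa^{m/4}.
\end{equation}
The right-hand side tends to zero uniformly on $B_R\times[0,t_0+\eta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
The function $w$ vanishes on $\partial\{p>0\}$. Moreover $\rho^E<1$ a.e.\ on $\{w=0\}$, by Lemma~\ref{le:basic} and because $\{\rho^E=1\}$ is null in space-time.

Fix $t_0>0$. Since $w(t_0)\in W^{2,s}_{\rm loc}$ for all $s<\infty$, almost every $x_0\in\{w(t_0)=0\}$ is a continuity point of $\rho_0$ at which $w(x,t_0)=o(|x-x_0|^2)$. Suppose also that $\rho^E(x_0,t_0)<1$. Then \eqref{w} gives $\Delta w\ge c_0>0$ in $\{w>0\}$ near $(x_0,t_0)$. Choose a small $r$, and then $t>t_0$ close to $t_0$, so that $w(t)<c_0r^2/(2d)$ on $\overline{B_{2r}(x_0)}$. By (E2), $w(t)=0$ in $B_r(x_0)$. Hence $(x_0,t_0)\notin\partial\{p>0\}$, and Fubini's theorem finishes the proof.
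\end{proof}

\section{Convergence rates in $L^1$}\label{se:L1}

In this section we assume the hypotheses of Theorem~\ref{main2}. By \eqref{contraction} and \eqref{algebra}, the functions $n(t)$, $q(t)$, $u(t)$ and $\sqrt{u(t)}$ are bounded in $L^1\cap L^\infty$.

\subsection{An obstacle problem with frozen source}
Let $\Lambda=2L$ and $\cL=\Delta-\Lambda$. Since $h\le Lnq\le2Lu$, the function $g:=\Lambda u-h$ is nonnegative. We rewrite \eqref{wm} as
\begin{equation}\label{wmL}
\cL w_m(t)=e^{-at}n(t)-\mu(t),\qquad \mu(t):=n_0+\int_0^te^{-as}g\,ds .
\end{equation}
The function $\mu(t)\in L^1\cap L^\infty$ is nonnegative and nondecreasing in $t$. For each $t\ge0$ the obstacle problem
\begin{equation}\label{obstacle}
\cL\tilde w=\tilde N-\mu(t),\qquad \tilde w\ge0,\qquad 0\le\tilde N\le e^{-at},\qquad \tilde w\,(e^{-at}-\tilde N)=0
\end{equation}
has a unique solution $\tilde w(t),\tilde N(t)\in L^1\cap L^\infty$; see \cite{BS}. In particular $\tilde w(t)\in W^{2,s}(\R^d)$ for $1<s<\infty$.

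By (E1), $\tilde w(t)$ lies below every bounded continuous $v\ge0$ with $\cL v\le e^{-at}-\mu(t)$. Hence $\tilde w$ is nondecreasing in $t$. Since $n_0\le1$, we also have $\tilde w(0)=0$ and $\tilde N(0)=n_0$.

From now on the time step is $\sigma=C_*/m$, where $C_*\ge1$ is fixed so that $n\le e^{a\sigma}$.

\begin{lemma}\label{le:key}
For all $t>0$,
\[
\tilde w(t)\le w_m(t+\sigma)\qquad\text{and}\qquad w_m(t)\le\tilde w(t)+\frac8{am}\sqrt{u(t)} .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\cL w_m(t+\sigma)\le e^{-at}-\mu(t)$.

For the second, fix $t_0>0$. Let $K=8/a$ and $\Psi(u)=\frac Km\sqrt u$, and consider
\[
Y(x,t)=w_m(x,t)-\tilde w(x,t_0)-e^{-at}\Psi(u(x,t))\qquad\text{in }\R^d\times(0,t_0].
\]
It suffices to show that $Y\le0$, so suppose that $\sup Y>0$. The function $Y$ is continuous and $Y\le w_m$. Moreover $w_m\to0$ uniformly as $t\to0$, and also as $|x|\to\infty$ because $w_m(t_0)$ is Lipschitz and integrable. So the supremum is attained at some $(x,t)$ with $t>0$. There $w_m>0$, hence $u>0$ by \eqref{M1}, and $u$ is $C^{2,1}$ nearby.

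At the maximum $\partial_tY\ge0$, that is, $\Psi'\partial_tu\le u+a\Psi$. Since $\partial_tn=\frac n{mu}\partial_tu$, this gives
\begin{equation}\label{Yt}
\Psi'\,\partial_tn\le\frac nm+\frac{aKn}{m^2\sqrt u}.
\end{equation}

Next, $\tilde N(t_0)\le e^{-at}$ and $\mu(t_0)\ge\mu(t)$, so $\cL(w_m(t)-\tilde w(t_0))\ge e^{-at}(n-1)$. By concavity, $\Delta\Psi(u)\le\Psi'\Delta u=\Psi'(\partial_tn-nG(q))$. Near $x$ we therefore have
\[
e^{at}\Delta Y(\cdot,t)\ge\Lambda e^{at}Y+\Lambda\Psi+n-1-\Psi'\,\partial_tn+\Psi'nG(q).
\]
The right-hand side is continuous near $x$, so it is nonpositive at the maximum. We use $Y>0$ and \eqref{Yt}, and multiply by $m\sqrt u/n$, to obtain
\[
0>K\Big(\frac{\Lambda u}n+\frac{G(q)}2\Big)-\frac{aK}m-\sqrt u-m\sqrt u\,\big(u^{-1/m}-1\big).
\]
Here $\Lambda u/n\ge Lq$ and $G(q)\ge a-Lq$, so the first bracket is at least $a/2$. By the concavity of $s\mapsto s^{2/m}$, we have $m(u^{-1/m}-1)\le2(u^{-1/2}-1)$. For $m\ge4$ we arrive at
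\[
0>\frac{aK}4-2+\sqrt u=\sqrt u,
\]
a contradiction.
\end{proof}

\subsection{The pressure}
We use the notation $t_k,I_k,\beta_k,[\cdot]_k$ of Section~\ref{se:solutions}, with $J$ such that $T\le t_J<T+\sigma$. For $n,u,\tilde w,\tilde N,\zeta$, a subscript $k$ denotes the value at time $t_k$. Define the nonnegative increments
\[
v_k=w_m(t_k)-w_m(t_{k-1}),\qquad \tilde v_k=\tilde w_k-\tilde w_{k-1}.
\]
By Lemma~\ref{le:mono} and \eqref{algebra}, $u$ is within $C/m$, in $L^1(Q_{T+1})$, of the nondecreasing function $(1-e^{-b\gamma t})q$. In the same norm, $g$ is within $C/m$ of $\Lambda u-H(u)$. It follows that
\begin{gather}
\int_0^{t_J}\big(\norm{u(s+3\sigma)-u(s)}_1+\norm{g(s+3\sigma)-g(s)}_1\big)ds\le\frac Cm,\label{shift}\\
\sum_{k=1}^J\int_{I_k}\norm{u(s)-[u]_k}_1\,ds\le\frac Cm .\label{average}
\end{gather}

\begin{lemma}\label{le:increments}
$\sum_{k=1}^J\norm{\tilde v_k-v_k}_1\le C/m$.
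\end{lemma}

\begin{proof}
1. Let $f_k=\int_{I_k}e^{-as}(a+g)\,ds\ge c\sigma$. By \eqref{obstacle},
\[
-\cL\tilde v_k=f_k+(e^{-at_k}-\tilde N_k)-(e^{-at_{k-1}}-\tilde N_{k-1}).
\]
Hence
\begin{equation}\label{vtilde}
-\cL\tilde v_k\le f_k\quad\text{and}\quad-\cL\tilde v_{k+1}=f_{k+1}\qquad\text{in }\{\tilde w_k>0\}.
\end{equation}
In the same way \eqref{wmL} gives
\[
-\cL v_j\ge f_j-|n_j-n_{j-1}|-a\sigma|1-n_{j-1}| .
\]
The function $y_k=(\tilde v_k-v_{k+3})_+$ vanishes outside $\{\tilde w_k>0\}$. By Kato's inequality,
\begin{equation}\label{yk}
-\cL y_k\le R_k:=|f_{k+3}-f_k|+a\sigma|1-n_{k+2}|+|n_{k+3}-n_{k+2}| .
\end{equation}

\medskip
2. We test \eqref{yk} with $\tilde v_{k+1}\in H^2\cap L^1$. For $k\ge1$, Lemma~\ref{le:mono} gives $u\le Cu_{k+2}$ on $[t_k,t_{k+2}]$. So the two inequalities of Lemma~\ref{le:key} yield
\[
\tilde v_{k+1}\le w_m(t_{k+2})-w_m(t_k)+\frac8{am}\sqrt{u_k}\le C\sigma\sqrt{u_{k+2}} .
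\]
Using \eqref{vtilde}, we get
\[
c\sigma\int y_k\le\int y_k\,(-\cL\tilde v_{k+1})\le\int\tilde v_{k+1}R_k\le C\sigma\int\sqrt{u_{k+2}}\,R_k .
\]

\medskip
3. We claim that $\sum_{k=1}^J\int\sqrt{u_{k+2}}\,R_k\le C/m$. For the first term of $R_k$ this follows from \eqref{shift}, since
\[
|f_{k+3}-f_k|\le C\sigma^2+\int_{I_k}|g(s+3\sigma)-g(s)|\,ds .
\]
For the second term it follows from \eqref{algebra}.

For the third term let $\bar n_j=\zeta_jn_j$, which is nondecreasing in $j$. We have $1-C/m\le\zeta_j\le1$ for $j\ge1$. So for $j\ge2$,
\[
\sqrt{u_{j-1}}\,|n_j-n_{j-1}|\le C\bar n_{j-1}^{m/2}(\bar n_j-\bar n_{j-1})+Cn_{j-1}(\zeta_j-\zeta_{j-1}).
\]
The sum over $j\le J+3$ of the first terms on the right is at most
\[
C\int_0^{\bar n_{J+3}}s^{m/2}ds\le\frac Cm\,n_{J+3}.
\]
The sum of the second terms has $L^1$ norm at most $C(1-\zeta_1)\le C/m$. This proves the claim, and hence $\sum_k\norm{y_k}_1\le C/m$.

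\medskip
4. By telescoping and Lemma~\ref{le:key},
\[
\sum_{k=1}^J\int(v_{k+3}-\tilde v_k)\le\int\big(w_m(t_{J+3})-\tilde w_J\big)\le\frac Cm .
\]
Since $|\tilde v_k-v_{k+3}|=2y_k+v_{k+3}-\tilde v_k$, we get $\sum_k\norm{\tilde v_k-v_{k+3}}_1\le C/m$. Finally, $\sum_k\norm{v_{k+3}-v_k}_1\le C/m$ by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Let $\pi_k=\tilde v_k/\beta_k$. Since $[u]_k=v_k/\beta_k$, Lemma~\ref{le:increments} and \eqref{average} give
\begin{equation}\label{upi}
\sum_{k=1}^J\int_{I_k}\norm{u(s)-\pi_k}_1\,ds\le\frac Cm .
\end{equation}
By \eqref{obstacle}, $\pi_k(e^{-at_k}-\tilde N_k)=0$ and
\begin{gather*}
\tilde N_k-\beta_k\Delta\pi_k+\beta_kH(\pi_k)=\tilde N_{k-1}+\tilde e_k,\\
\tilde e_k:=\Lambda(v_k-\tilde v_k)+\int_{I_k}e^{-as}\big(H(\pi_k)-h\big)ds .
\end{gather*}
We have $\sum_k\norm{\tilde e_k}_1\le C/m$ by Lemma~\ref{le:increments}, \eqref{upi} and \eqref{algebra}. Thus $(\tilde N_k,\pi_k)$ solves the same scheme \eqref{euler} as the limit solution, and both have total error $O(1/m)$. Lemma~\ref{le:kato} with $\phi=1$, summed over $k$, gives
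\begin{equation}\label{discrete}
\max_{k\le J}\norm{\tilde N_k-N_k}_1+\sigma\sum_{k=1}^J\norm{\pi_k-[p]_k}_1\le C\Big(\frac1m+\e_m\Big).
\end{equation}
As $p$ is nondecreasing, $\sum_k\int_{I_k}\norm{p(s)-[p]_k}_1ds\le C\sigma$. With \eqref{upi} and \eqref{algebra} we conclude that
\begin{equation}\label{qp}
\norm{q-p}_{L^1(Q_T)}\le C(1/m+\e_m).
\end{equation}
Finally, \eqref{reduction} and $\theta=\tau'$ give
\[
\norm{p_m-q}_{L^1(Q_T)}\le\int_T^{\tau(T)}\norm{q(s)}_1\,ds\le\frac Cm .\qedhere
\]
\end{proof}

\subsection{The density}
By \eqref{contraction} we may assume that $\rho_{0,m}=\rho_0$, and it suffices to estimate $n-\rho$.

Let $K_r$ be the kernel of $(1-r^2\Delta)^{-1}$. It is a probability density with first moment $Cr$. We apply \eqref{contraction} and \eqref{stability} to translates of the solutions, and use $\omega(|y|)\le(1+|y|/r)\omega(r)$. This gives
\begin{equation}\label{modulus}
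\norm{n(t)-K_r*n(t)}_1+\norm{\rho(t)-K_r*\rho(t)}_1\le C\omega(r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Fix $0<t\le T$ and choose $k$ with $t_k\le(t-\sigma)_+<t_{k+1}$. By Lemma~\ref{le:key}, the function $z=w_m(t)-\tilde w_k$ satisfies $0\le z\le w_m(t)$ and $\norm z_1\le C/m$. Moreover
\[
\Delta z=\Lambda z+e^{-at}n(t)-\tilde N_k-\big(\mu(t)-\mu(t_k)\big).
\]
Let $\xi=e^{-at}(\rho(t)-n(t))$. By \eqref{discrete} and the Lipschitz continuity in time of $\rho$ and $\mu$ in $L^1$,
\[
\xi=-\Delta z+e\qquad\text{with }\norm e_1\le C/m .
\]
In particular $|\int\xi|\le C/m$, so $\norm\xi_1\le2\int\xi_++C/m$.

Since $z\ge0$, we have $K_r*(-\Delta z)=r^{-2}(z-K_r*z)\le r^{-2}z$. Hence
\[
\xi\le|\xi-K_r*\xi|+r^{-2}z+K_r*|e| .
\]
Where $q(t)\le(r^2/m)^4$, \eqref{M1} and \eqref{algebra} give $r^{-2}z\le Cr^{-2}\sqrt q\le Cn/m$. Elsewhere we use $\rho-n\le\rho(1-n)\le\frac\rho\gamma\log\frac2q$. With \eqref{modulus} we obtain
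\begin{equation}\label{density}
\norm{\rho(t)-n(t)}_1\le C\omega(r)+\frac Cm+\frac Cm\int_{S(t)}\rho\log\frac2q\,dx,
\end{equation}
where $S(t)=\{q(t)>(r^2/m)^4,\ \rho(t)>n(t)\}$. On this set $0<\log(2/q)\le C\log(m/r)$, which proves (b).
\end{proof}

To remove the logarithm after integration in time, we show that the saturated set spends little time at low pressure.

\begin{lemma}\label{le:low}
If $\omega(r)\le C_0r^\alpha$, then for $0<\lambda\le1/2$,
\[
\big|Q_T\cap\{\rho>1-\lambda,\ p\le\lambda\}\big|\le C\lambda^{\alpha/4}.
\]
\end{lemma}

\begin{proof}
Only points $x\in\{\rho(T)>1/2\}$ matter, and this set has measure at most $C$. So we may assume that $\lambda$ is small. Where $\rho<1$ we have $\rho=e^{at}\rho_0$, so the part of our set in $\{\rho<1\}$ has measure at most $C\lambda$.

Let $s=\lambda^{\alpha/4}$ and $A_t=\{\rho(t)=1,\ p(t+s)\le\lambda\}$. For fixed $x$, the times at which $\rho=1$ and $p\le\lambda$ form an interval. So the remaining part of our set has measure at most $Cs+\int_0^T|A_t|\,dt$.

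Let $z=\int_t^{t+s}p$ and $r^2=2\lambda/a$. For small $\lambda$ we have $r^{-2}\ge L$, and \eqref{HS} gives
\[
(r^{-2}-\Delta)z\ge as\rho(t)-\big(1-\rho(t)\big)=as-(1+as)\big(1-\rho(t)\big).
\]
Convolving with $K_r$, we get $r^{-2}z\ge as-(1+as)\big(1-K_r*\rho(t)\big)$. On $A_t$ we have $r^{-2}z\le as/2$, and therefore $\rho(t)-K_r*\rho(t)\ge cs$. By \eqref{modulus}, $|A_t|\le Cr^\alpha/s\le C\lambda^{\alpha/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(c)]
Take $r=m^{-1/\alpha}$. The first estimate follows from (b). For the second, let $S=\bigcup_{0<t<T}S(t)\times\{t\}$. By \eqref{density} it suffices to show that $\iint_S\log(2/q)\le C$. On $S$ we have $\log(2/q)\le C\log m$, and so $\rho>n>1-m^{-1/2}$. We cover $S$ by three sets.

On $S\cap\{p>0,\ q\ge p/2\}$ the integrand is at most $\log(4/p)$. By Lemma~\ref{le:low}, $|\log(4/p)|$ has integral at most $C$ over $Q_T\cap\{p>0\}$.

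The set $S\cap\{p\le m^{-1/2}\}$ has measure at most $Cm^{-\alpha/8}$, by the same lemma. The set $S\cap\{p>m^{-1/2},\ q<p/2\}$ has measure at most $Cm^{-1/2}$, by \eqref{qp}. Together these two sets contribute at most $Cm^{-\alpha/8}\log m\le C$.
\end{proof}

\begin{remark}
For comparison with \cite{DDP}, we note that if $\rho_{0,m}=\rho_0$ and $\omega(r)\le C_0r^\alpha$, then
\[
\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{H^{-1}}\le C\delta,\qquad\delta=\frac{\log m}m .
\]
Indeed, $e^{-at}(\rho_m-\rho)=\Delta z-e$ with $z=\int_0^te^{-as}(\rho_m^m-p)\,ds$ and $e=\int_0^te^{-as}(\rho_mH(p_m)-H(p))\,ds$. By \eqref{levy} and the monotonicity of $p$, $\norm z_\infty+\norm e_\infty\le C\delta$. By Theorem~\ref{main2}, $\norm e_1+\norm{\Delta z}_1\le C\delta$. Hence $\norm{\nabla z}_2+\norm e_2\le C\delta$.
\end{remark}

\section{Optimality of the rates}\label{se:optimal}

\begin{proof}[Proof of Theorem~\ref{main3}(a)]
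Let $D=Q_T\cap\{p>0\}$, a nonempty open set. Since $p(t)\in L^1\cap L^\infty$ and $\Delta p(t)\ge-a$, we have $p(t)\in H^1(\R^d)$. Therefore $p$ cannot equal a constant almost everywhere in $D$.

By Theorem~\ref{main}(b), $p_m\to p$ almost everywhere, and locally uniformly in $D$ we have
\begin{equation}\label{expansion}
\rho_m=1+\frac{\log p_m}m+O(m^{-2}),\qquad \rho_m^m=p_m+\frac{p_m\log p_m-p_m}m+O(m^{-2}).
\end{equation}
Fatou's lemma gives $\liminf m\norm{\rho_m-\rho}_{L^1(Q_T)}\ge\iint_D|\log p|>0$.

Suppose now that $m\norm{p_m-p}_{L^1(Q_T)}\to0$ along a subsequence. In $D$ we subtract $0=\Delta p+G(p)$ from \eqref{pme}, multiply by $m$, and use \eqref{expansion}. In the limit,
\[
\partial_t\log p=\Delta(p\log p-p)+G(p)\log p=\frac{|\nabla p|^2}p\qquad\text{in }D .
\]
Thus $p$ is locally Lipschitz in $D$, and $\partial_tp=|\nabla p|^2$. Differentiating $\Delta p=-G(p)$ in time gives $\Delta|\nabla p|^2=-G'(p)|\nabla p|^2$. On the other hand $p(t)\in W^{3,s}_{\rm loc}(\Omega(t))$ for all $s<\infty$, so
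\[
\Delta|\nabla p|^2=2|D^2p|^2-2G'(p)|\nabla p|^2 .
\]
Hence $2|D^2p|^2=G'(p)|\nabla p|^2\le0$. It follows that $G(p)=-\Delta p=0$, that is, $p=p_M$ in $D$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(b)]
Fix $t_*\in(0,T)$. Let $\rho_0\in C_c^\infty$ satisfy $0\le\rho_0\le e^{-at_*}$, with $\rho_0=e^{-at_*}$ on $B_1$. By \eqref{w} and (E1), $w(t_*)=0$. So $p=0$ for $t\le t_*$.

Take $v\in C_c^\infty(B_1)$ with $0\le v\le1$, $\Delta v\ge-1$ and $v(0)>0$. The pressure $\vartheta(t)v(x)$ is a subsolution of \eqref{pme} if
\[
\vartheta'=\gamma\vartheta\big(a-(L+1)\vartheta\big).
\]
It lies below $p_m$ at $t=0$ if $\vartheta(0)=e^{-a\gamma t_*}$. Solving this equation, we find $1/\vartheta(t)\le e^{a\gamma(t_*-t)}+C$. Therefore
\[
p_m\Big(0,\,t_*-\frac{\log m}{2a\gamma}\Big)\ge cm^{-1/2}.
\]
If $\delta=o(\log m/m)$, this contradicts the upper bound in \eqref{levy} for large $m$.
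\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(c)]
Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $r=m^{-1/2}$ and
\[
\rho_0(x)=\chi(x)\big(1-r+r\cos(x_1/r)\big).
\]
These functions are uniformly Lipschitz. Put $s=r/a$. By \eqref{w},
\[
\Delta w(s)\ge e^{-r}-\rho_0+\ell w(s)\ge-r\cos(x_1/r)+\ell w(s)\qquad\text{in }\Omega(s).
\]
Applying (E1) to $w(s)-r^3(1+\cos(x_1/r))$, we get $w(s)\le2r^3$. Since $p$ is nondecreasing, $p(3s/4)\le Cr^2=C/m$.

As $\log m/m=o(s)$, Theorem~\ref{main}(a) gives $p_m(s/2)\le C\log m/m$. Consequently
\[
\rho_m(s/2)\le1-c\,\frac{\log m}m\qquad\text{in }\R^d .
\]
On the set $B_1\cap\{\cos(x_1/r)\ge2/3\}$, which has measure at least $c$, we have
\[
\rho^E(s/2)\ge(1+r/2)(1-r/3)>1 .
\]
So $\rho(s/2)=1$ on this set by Lemma~\ref{le:basic}, and the claim follows.
\end{proof}

\begin{thebibliography}{EHKO}

\bibitem[AKY]{AKY} D. Alexander, I. Kim and Y. Yao, \emph{Quasi-static evolution and congested crowd transport}, Nonlinearity \textbf{27} (2014), 823--858.

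\bibitem[BC]{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem[BS]{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem[C]{C} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[CF]{CF} L. A. Caffarelli and A. Friedman, \emph{Asymptotic behavior of solutions of $u_t=\Delta u^m$ as $m\to\infty$}, Indiana Univ. Math. J. \textbf{36} (1987), 711--728.

\bibitem[CGS]{CGS} J. A. Carrillo, P. Gwiazda and J. Skrzeczkowski, \emph{A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations}, arXiv:2603.25634.

\bibitem[DDP]{DDP} N. David, T. D\k{e}biec and B. Perthame, \emph{Convergence rate for the incompressible limit of nonlinear diffusion--advection equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 511--529.

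\bibitem[DMS]{DMS} N. David, A. R. M\'esz\'aros and F. Santambrogio, \emph{Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials}, arXiv:2405.07227.

\bibitem[EHKO]{EHKO} C. M. Elliott, M. A. Herrero, J. R. King and J. R. Ockendon, \emph{The mesa problem: diffusion patterns for $u_t=\nabla\cdot(u^m\nabla u)$ as $m\to+\infty$}, IMA J. Appl. Math. \textbf{37} (1986), 147--154.

\bibitem[KP]{KP} I. Kim and N. Po\v{z}\'ar, \emph{Porous medium equation to Hele-Shaw flow with general initial density}, Trans. Amer. Math. Soc. \textbf{370} (2018), 873--909; arXiv:1509.06287.

\bibitem[KPW]{KPW} I. Kim, N. Po\v{z}\'ar and B. Woodhouse, \emph{Singular limit of the porous medium equation with a drift}, Adv. Math. \textbf{349} (2019), 682--732.

\bibitem[MPQ]{MPQ} A. Mellet, B. Perthame and F. Quir\'os, \emph{A Hele-Shaw problem for tumor growth}, J. Funct. Anal. \textbf{273} (2017), 3061--3093.

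\bibitem[PQV]{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 93--127.

\bibitem[PS]{PS} I. Pinheiro and F. Santambrogio, \emph{Sharp convergence rate for stationary states of the porous medium equation}, arXiv:2610.19086.

\bibitem[TZ]{TZ} J. Tong and Y. P. Zhang, \emph{Convergence of free boundaries in the incompressible limit of tumor growth models}, arXiv:2403.05804.

\bibitem[V]{V} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\end{thebibliography}
\end{document}
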